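\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[4]

\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\smb}{smb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hereditary property and cotangent lifts]{Recursion operators of
multidimensional equations: the hereditary property and cotangent lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a determined system of PDEs whose characteristic determinant has
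  no linear factor. We prove that each of its recursion operators, understood
  as a B\"acklund auto-transformation of the tangent equation, lifts uniquely
  to an odd symmetry of its own covering. All these operators are hereditary
  and pairwise compatible, and all of them extend to the cotangent equation.
  The cotangent covering of the rdDym equation is a particular case. We also
  prove that the Dunajski equation has no recursion operators of this kind
  other than constants.
\end{abstract}

\keywords{Recursion operators, differential coverings, cotangent equation,
  Fr\"olicher--Nijenhuis bracket, Dunajski equation}
\subjclass[2010]{35B06}

\maketitle
\tableofcontents

\section*{Introduction}

The system
\begin{equation}\label{eq:rdDym}
  \begin{aligned}
    u_{yt}&=u_xu_{xy}-u_yu_{xx},\\
    v_{yt}&=2(v_yu_{xx}-v_xu_{xy})+u_xv_{xy}-u_yv_{xx}
  \end{aligned}
\end{equation}
is the cotangent equation of the rdDym equation. Krasil'shchik and
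Verbovetsky~\cite{KV} constructed two mutually inverse recursion operators for
it, in the form of B\"acklund auto-transformations of the tangent equation
(cf.~\cite{Mar}). They proved the hereditary property by lifting each operator
to an odd symmetry~$\sigma$ of a covering and checking
that $[\sigma,\sigma]=0$. They also proposed to treat other two-component
extensions and the Dunajski equation in the same way.

Since then, the cotangent equations of the Pavlov--Mikhalev
equation~\cite{Kra} and of the 5D Mart\'{\i}nez Alonso--Shabat
equation~\cite{KM} have been studied. Nonlocal operators for three cotangent
equations had appeared in~\cite{BKMV}, and the hereditary property is known
for some heavenly equations~\cite{Str,SMY}. Each of these works deals with
particular equations. In the algorithm of~\cite{KV,Kra}, the existence of the
operator, the existence of its lift and the vanishing of the super-commutator
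are all found by computation.

We show that these facts have a common cause, which is visible in the symbol.
Let $\E$ be a determined system, of any order and with any number of
variables, whose characteristic determinant has no linear factor. Then:
\begin{itemize}
\item every recursion operator of~$\E$ has a unique lift, and any two lifts
  super-commute (Theorem~\ref{th:main});
\item every recursion operator of~$\E$ extends to the cotangent
  equation~$\T^*\E$, and the extension is hereditary (Theorem~\ref{th:cot}).
\end{itemize}
No Lax pair or Hamiltonian structure is assumed. For a scalar second-order
equation, the hypothesis says only that the symbol has rank at least three. A
single linear factor can destroy the hereditary property
(Remark~\ref{rem:sharp}). For the Dunajski equation the outcome is negative:
its only recursion operators are constants (Theorem~\ref{th:Dun}).

\begin{remark}
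  The idea that an invariant tensor of high degree must vanish because of its
  symbol is due to Gessler~\cite{Ges}. It was used in~\cite{KKV} to show that
  invariant local variational bivectors on nondegenerate evolution equations
  are Hamiltonian. Here we need a nonlocal version of this idea, together
  with a second vanishing theorem that produces the lifts.
  Theorem~\ref{th:cot} is a counterpart for PDEs of the complete lift of a
  $(1,1)$-tensor to the cotangent bundle, due to Yano and
  Patterson~\cite{YP}.
\end{remark}

Section~\ref{sec:prelim} translates the constructions of~\cite{KV} into the
language of modules. The theorems are stated and proved in
Section~\ref{sec:main}.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\E=\{F=0\}$, $F=(F^1,\dots,F^m)$, be a system for the unknowns
$u^1,\dots,u^m$ in the variables $x^1,\dots,x^n$. We take it to be
real-analytic and regular, and work in internal coordinates near a generic
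point. Let $K$ be the field of fractions of the algebra of analytic functions
on~$\E$, and let $\bar K$ be its algebraic closure.

The operators in total derivatives form a Noetherian domain
$\D=K[D_1,\dots,D_n]$, with skew field of fractions~$\Q$. We write
$\smb A\in K[\xi]=K[\xi_1,\dots,\xi_n]$ for the principal symbol of~$A\in\D$
and $A^*$ for its formal adjoint. All $\D$-modules are left modules, and
elements of~$\D^m$ are rows. Tensor and exterior products of $\D$-modules are
taken over~$K$, with the $D_i$ acting by the Leibniz rule. The letters $I$,
$J$ denote multi-indices.

Let $\ell=(\ell^l_j)$ be the linearisation of~$F$, restricted to~$\E$. The
tangent equation $\T\E$ is $F=0$, $\ell p=0$, with odd~$p$. Its fibrewise
linear functions form the module
\begin{equation*}
  M=\D^m/\D^m\ell
\end{equation*}
generated by $p^1,\dots,p^m$, and its algebra of functions is~$\Lambda M$. The
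Cartan differential~$d$ is the odd derivation of~$\Lambda M$ given by
$dx^i=0$, $du^j_I=p^j_I$, $dp^j_I=0$. It commutes with the~$D_i$, and $d^2=0$.

Choose integers $\mu_j$, $\nu_l$ such that $\ell^l_j$ has order at most
$\nu_l-\mu_j$ (Douglis--Nirenberg weights). Let $a(\xi)$ be the matrix of the
symbols of these orders, and put $\Delta=\det a$. We assume throughout that
$\Delta\neq0$. Our main hypothesis is
\begin{equation}\label{eq:H}
  \Delta(\xi)\text{ has no linear factor over }\bar K.\tag{H}
\end{equation}

For a finitely generated $\D$-module~$N$, let $\Ch N\subset\bar K^n$ be the
support of $\gr N$ for a good filtration. It does not depend on the
filtration, and $\Ch N=\Ch N'\cup\Ch(N/N')$ for a submodule~$N'$;
see~\cite[Appendix~D]{HTT}. We call $N$ \emph{small} if $\Ch N$ has
codimension at least two.

\subsection*{Coverings, shadows and lifts}

A fibrewise linear covering of~$\T\E$ is determined by the module $W\supset M$
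of its fibrewise linear functions. We call it \emph{admissible} if $W$ is
finitely generated, $W/M$ is small, and $W$ has no nonzero small submodule.

\begin{remark}\label{rem:adm}
  Suppose that the nonlocal variables $w$ obey a compatible system
  $A_1w=X_1$, $A_2w=X_2$, where $X_1$, $X_2$ have components in~$M$ and the
  symbols of $A_1$, $A_2$ are coprime scalars. Both symbols vanish on
  $\Ch(W/M)$, so $W/M$ is small. This includes the coverings given by
  two-component conservation laws~\cite{KV,Kra}, where $A_1=D_i$, $A_2=D_j$,
  and the non-Abelian coverings of~\cite{MS}. Smallness is preserved by
  Whitney products and finite towers.

  The last condition is a normalisation, reached by dividing $W$ by its
  largest small submodule. It discards constants of integration. Without it,
  any symmetry multiplied by an odd constant would count as a recursion
  operator.
\end{remark}

A \emph{recursion operator} is a linear shadow in an admissible covering, that
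is, a solution $\bar p\in W^m$ of $\ell\bar p=0$. Equivalently, it is a
homomorphism
\begin{equation*}
  R\colon M\to W,\qquad Rp^j=\bar p^j.
\end{equation*}
The inclusion and~$R$ are the two legs of the B\"acklund transformation. We do
not require $R$ to be injective.

A \emph{lift} of~$R$ is an odd derivation $\sigma_R$ of~$\Lambda W$ of degree
one that commutes with the~$D_i$ and satisfies $\sigma_R(f)=R(df)$ for
$f\in K$. Following~\cite{KV,Kra}, we call $R$ \emph{hereditary} if
$[\sigma_R,\sigma_R]=0$, and we call $R_1$, $R_2$ \emph{compatible} if
$[\sigma_{R_1},\sigma_{R_2}]=0$.

\subsection*{Operator form}

Let $S$ be the set of nonzero operators in~$\D$ whose symbols are coprime
to~$\Delta$. The following facts are of a standard kind.

\begin{lemma}\label{lem:ore}
  \textup{(a)} $\Ch M=\{\Delta=0\}$, the elements of~$S$ act injectively
  on~$M$, and $\ell$ is invertible over~$\Q$.

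  \textup{(b)} If $\Ch N$ contains no component of $\{\Delta=0\}$, then each
  element of~$N$ is killed by an element of~$S$.

  \textup{(c)} $S$ is a left and right Ore set.
\end{lemma}

\begin{proof}
  (a) Give $p^j_I$ the weight $|I|+\mu_j$. Right multiplication by~$a$ is
  injective, so the leading term of $A\ell$ is the leading term of the row~$A$
  multiplied by~$a$. Hence $\ell$ is invertible over~$\Q$, and
  $\gr M=K[\xi]^m/K[\xi]^ma$. Let $b$ be coprime to~$\Delta$, and let $bg=ha$
  for rows $g$, $h$. Multiplying by the adjugate of~$a$, we see that $b$
  divides~$\Delta h$. Then $b$ divides~$h$, and $g\in K[\xi]^ma$. So $b$ is
  injective on $\gr M$.

  (b) The symbols of the operators that kill a given element generate a
  homogeneous ideal. It lies in none of the prime ideals generated by the
  factors of~$\Delta$. By homogeneous prime avoidance, it contains a form
  coprime to~$\Delta$.

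  (c) Applying (b) to $\D/\D s$, $s\in S$, gives the left Ore condition. The
  right one follows because $S^*=S$.
\end{proof}

Put $\D_S=S^{-1}\D\subset\Q$ and $M_S=\D_S^m/\D_S^m\ell\supset M$. If $W/M$ is
small, then $S^{-1}W=M_S$. The kernel of $W\to M_S$ embeds in $W/M$ by~(a) and
contains all small submodules by~(b). Thus the admissible coverings are the
finitely generated modules $M\subset W\subset M_S$ with $W/M$ small. A sum of
two of them is admissible, so any two recursion operators live in a common
admissible covering.

Conversely, let $R\colon M\to M_S$ be any homomorphism. The module $(M+RM)/M$
is a quotient of~$M$, and its generators are killed by elements of~$S$. So it
is small, and $M+RM$ is admissible.

Recursion operators are therefore the same as endomorphisms of~$M_S$, and they
form an associative algebra. Each of them can be written as $\bar p=\sR p$,
where
\begin{equation}\label{eq:RR}
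  \ell\sR=\sR'\ell
\end{equation}
and $\sR$, $\sR'$ are matrices over~$\D_S$. The matrix $\sR$ is defined up to
left multiples of~$\ell$.

\section{The main result}\label{sec:main}

\begin{theorem}\label{th:main}
  Let $\E$ satisfy~\eqref{eq:H}, and let $W$ be an admissible covering
  of~$\T\E$. Then every recursion operator $R\colon M\to W$ has exactly one
  lift~$\sigma_R$ to~$W$, and
  \begin{equation*}
    [\sigma_{R_1},\sigma_{R_2}]=0
  \end{equation*}
  for any two such operators. In particular, all recursion operators of~$\E$
  are hereditary and pairwise compatible.
\end{theorem}

The proof rests on two vanishing properties of the exterior powers of~$W$.

\subsection*{Tensor powers}

The first lemma is the codimension-one case of a known result on filtrations
of pure modules~\cite[Appendix~IV]{Bj}. We give a direct proof.

\begin{lemma}\label{lem:pure}
  An admissible $W$ has a good filtration such that each associated prime of
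  $\bar K\otimes\gr W$ is generated by an irreducible factor of~$\Delta$.
\end{lemma}

\begin{proof}
  Right multiplication by~$\ell^{-1}$ embeds $M_S$ in $\Q^m/\D_S^m$. Let the
  rows $g_1,\dots,g_r\in\Q^m$ represent generators $w_1,\dots,w_r$ of~$W$.
  For $A_c\in\D$, the relation $\sum A_cw_c=0$ holds if and only if
  $\sum A_cg_c\in\D_S^m$.

  The module of relations is finitely generated. Taking a common right
  denominator, we find $s\in S$ such that $\sum A_cw_c=0$ if and only if
  $\sum A_cg_cs\in\D^m$. Choose a nonzero $b\in\D$ with $g_csb\in\D^m$ for
  all~$c$. Then $w_c\mapsto g_csb$ defines an embedding $W\to(\D/\D b)^m$.

  The induced filtration is good, and $\bar K\otimes\gr W$ is a submodule of
  $(\bar K[\xi]/(\smb b))^m$. Its associated primes therefore have height one.
  They define hypersurfaces in $\Ch W=\{\Delta=0\}\cup\Ch(W/M)$, and
  $\Ch(W/M)$ contains no hypersurface.
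\end{proof}

We say that a pair $(b_1,b_2)$ is \emph{regular} on a module~$T$ if $b_1$ is
injective on~$T$ and $b_2$ is injective on $T/b_1T$.

\begin{lemma}\label{lem:comm}
  Let $G$ be a finitely generated $\bar K[\xi]$-module whose associated primes
  are generated by irreducible forms~$\Delta_i$ of degree at least two. Let
  $b\in\bar K[\xi]$ act on the tensor power $G^{\otimes k}$ over~$\bar K$ as
  $b(\xi^{(1)}+\dots+\xi^{(k)})$. Then:

  \textup{(a)} every nonzero $b$ is injective on $G^{\otimes k}$ for
  $k\geq2$;

  \textup{(b)} every pair of coprime forms $b_1$, $b_2$ of positive degree is
  regular on $G\otimes G$.
\end{lemma}

\begin{proof}
  Put $Z_i=\{\Delta_i=0\}$ and $B_i=\bar K[\xi]/(\Delta_i)$. Below, the
  indices $1$ and~$2$ refer to any two of the forms~$\Delta_i$, possibly
  equal.

  \emph{Step 1: a dimension count.} Consider the addition map
  $Z_1\times Z_2\to\bar K^n$. Its fibre over~$\zeta$ is $Z_1\cap(\zeta-Z_2)$.
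  This has dimension at most $n-2$, unless $\Delta_2(\zeta-\xi)$ is
  proportional to $\Delta_1(\xi)$. In that case, comparison of the top-degree
  parts gives $\Delta_1(\xi-\zeta)=\Delta_1(\xi)$.

  The vectors $\zeta$ with the last property form a cone closed under
  addition, that is, a linear subspace. Its dimension is at most $n-3$, since
  otherwise $\Delta_1$ would be a form in two linear functions and would
  split. Hence the preimage of a subvariety of codimension $c\in\{1,2\}$ has
  dimension at most
  \begin{equation*}
    \max\{(n-c)+(n-2),\ (n-3)+(n-1)\}=2n-2-c.
  \end{equation*}
  The ring $B=B_1\otimes B_2$ is a graded complete intersection domain of
  dimension $2n-2$. So $b(\xi+\eta)\neq0$ in~$B$ for $b\ne0$, and $(b_1,b_2)$
  is regular on~$B$.

  \emph{Step 2: reduction to ideals.} The module $G$ embeds in its
  localisation at the complement of $\bigcup(\Delta_i)$. This localisation has
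  finite length, and its composition factors are the fields of fractions of
  the~$B_i$. Intersecting a composition series with~$G$, we get a finite
  filtration of~$G$ whose quotients are isomorphic to ideals of the~$B_i$.

  Injectivity and regularity are preserved by extensions. So it suffices to
  consider tensor products of such ideals. A product of $k$ ideals lies in the
  domain $B_{i_1}\otimes\dots\otimes B_{i_k}$. There
  $b(\xi^{(1)}+\dots+\xi^{(k)})\neq0$, as we see from Step~1 by putting
  $\xi^{(3)}=\dots=\xi^{(k)}=0$. This proves~(a).

  \emph{Step 3: regularity.} Let $T=\mathfrak a_1\otimes\mathfrak a_2$, where
  $\mathfrak a_i\subset B_i$ are ideals, and let $b_2g_1=b_1g_2$ in~$T$. By
  Step~1, $g_1=b_1g$ and $g_2=b_2g$ for some $g\in B$. The class of~$g$ in
  $B/T$ is killed by $b_1$ and~$b_2$, and we must show that it is zero.

  For any module~$N$, no nonzero element of $B_1\otimes N$ is killed by both
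  forms. Indeed, one of them, say~$b$, is not divisible by~$\Delta_1$. In the
  grading of the first factor, the leading part of $b(\xi+\eta)$ is $b(\xi)$,
  and this is injective. The same holds for $N\otimes B_2$. It remains to note
  that $B/T$ has the submodule
  $\mathfrak a_1\otimes(B_2/\mathfrak a_2)\subset
  B_1\otimes(B_2/\mathfrak a_2)$, with quotient
  $(B_1/\mathfrak a_1)\otimes B_2$.
\end{proof}

\begin{proposition}\label{prop:key}
  Assume~\eqref{eq:H}, and let $W$ be admissible. Then:

  \textup{(a)} for $k\geq2$ the $\D$-module $\Lambda^kW$ is torsion-free, and
  every homomorphism from $M$ or~$W$ to it is zero;

  \textup{(b)} $\Ext^1_{\D}(N,\Lambda^2W)=0$ for every small module~$N$.
\end{proposition}

\begin{proof}
  Since $\Lambda^kW$ is a direct summand of $W^{\otimes k}$, we may work with
  tensor powers. Filter $W$ as in Lemma~\ref{lem:pure}. The product filtration
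  of $W^{\otimes k}$ is exhaustive and bounded below. Its graded module is
  $(\gr W)^{\otimes k}$, on which $\xi$ acts as $\xi^{(1)}+\dots+\xi^{(k)}$.
  By~\eqref{eq:H}, Lemma~\ref{lem:comm} applies, and its conclusions descend
  from $\bar K$ to~$K$.

  (a) A nonzero operator acts injectively because its symbol does. The modules
  $M$ and $W$ are torsion modules, since $\Ch W\neq\bar K^n$.

  (b) Put $T=W\otimes W$ and take a good filtration of~$N$. The annihilator of
  $\gr N$ contains two coprime forms $b_1$, $b_2$ of positive degree, and they
  are regular on $\gr T$. The long exact sequence for multiplication by~$b_1$
  gives
  \begin{equation*}
    \Ext^1_{K[\xi]}(\gr N,\gr T)\cong\Hom_{K[\xi]}(\gr N,\gr T/b_1\gr T)=0.
  \end{equation*}
  Take a resolution of~$N$ by filtered free modules of finite rank whose
  graded complex resolves $\gr N$, and apply $\Hom_{\D}(\,\cdot\,,T)$. By the
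  last formula, any $1$-cocycle can be moved to a lower term of the filtration
  by subtracting a coboundary. After finitely many steps it becomes zero.
\end{proof}

\subsection*{Lifts of shadows}

\begin{lemma}\label{lem:ext}
  Assume~\eqref{eq:H}, and let $R\colon M\to W$ be a recursion operator. Let
  $\delta\colon M\to\Lambda^2W$ be an additive map that commutes with
  the~$D_i$ and satisfies
  \begin{equation}\label{eq:leib}
    \delta(f\alpha)=R(df)\wedge\alpha+f\,\delta\alpha,\qquad f\in K.
  \end{equation}
  Then $R$ has a lift that coincides with~$\delta$ on~$M$.
\end{lemma}

\begin{proof}
  On $P=W\oplus\Lambda^2W$ put
  \begin{equation*}
    f\cdot(w,\omega)=(fw,\ f\omega+R(df)\wedge w),\qquad
    D_i(w,\omega)=(D_iw,D_i\omega).
  \end{equation*}
  This is a $\D$-module structure, because $f\mapsto R(df)$ is a derivation
  commuting with the~$D_i$. The graph $\Gamma$ of~$\delta$ is a submodule, and
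  we have the exact sequence
  \begin{equation*}
    0\to\Lambda^2W\to P/\Gamma\to W/M\to0.
  \end{equation*}
  It splits by Proposition~\ref{prop:key}(b). So $\Lambda^2W$ has a
  complementary submodule in~$P$ that contains~$\Gamma$. This complement is
  the graph of an extension of~$\delta$ to~$W$, which commutes with the~$D_i$
  and satisfies~\eqref{eq:leib}. The graded Leibniz rule extends it
  to~$\Lambda W$.
\end{proof}

Define two homomorphisms $\Lambda^2M\to\Lambda^2W$ by
\begin{equation*}
  i_R(\alpha\wedge\beta)=R\alpha\wedge\beta+\alpha\wedge R\beta,\qquad
  (\Lambda^2R)(\alpha\wedge\beta)=R\alpha\wedge R\beta.
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  \emph{Uniqueness.} The difference of two lifts vanishes on~$K$. It therefore
  restricts to a homomorphism $W\to\Lambda^2W$, which is zero by
  Proposition~\ref{prop:key}(a).

  \emph{Existence.} First apply Lemma~\ref{lem:ext} to the inclusion
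  $M\subset W$, with $\delta=d$. This extends $d$ to~$\Lambda W$. For an
  arbitrary~$R$, the map $\delta\alpha=i_R\,d\alpha-d(R\alpha)$ is now
  defined. It commutes with the~$D_i$ and satisfies~\eqref{eq:leib}, since the
  two terms $df\wedge R\alpha$ cancel. A second application of the lemma gives
  a lift with
  \begin{equation}\label{eq:lie}
    \sigma_R(\alpha)=i_R\,d\alpha-d(R\alpha),\qquad\alpha\in M.
  \end{equation}

  \emph{Super-commutators.} The map
  $\alpha\mapsto\sigma_R(R\alpha)-(\Lambda^2R)\,d\alpha$ commutes with
  the~$D_i$. It is $K$-linear, since the two terms $R(df)\wedge R\alpha$
  cancel. By Proposition~\ref{prop:key}(a),
  \begin{equation}\label{eq:nij}
    \sigma_R(R\alpha)=(\Lambda^2R)\,d\alpha,\qquad\alpha\in M.
  \end{equation}
  Taking $\alpha=df$, we get $\sigma_R^2(f)=0$. Hence the derivation
  $\sigma_R^2$ restricts to a homomorphism $W\to\Lambda^3W$, which is again
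  zero. Thus $\sigma_R^2=0$ for every~$R$.

  Finally, $\sigma_{R_1+R_2}=\sigma_{R_1}+\sigma_{R_2}$ by uniqueness.
  Squaring this equality gives $[\sigma_{R_1},\sigma_{R_2}]=0$.
\end{proof}

The theorem implies the usual Nijenhuis identity, in the form suited to
multivalued operators (Dorfman's Nijenhuis relations~\cite{Dor}). Let $X_0$,
$X_1$ be symmetries of~$\E$, or of a covering over~$\E$. We say that $R$
\emph{takes $X_0$ to~$X_1$} if
$\langle\alpha,X_1\rangle=\langle R\alpha,X_0\rangle$ whenever $\alpha$ and
$R\alpha$ both lie in~$M$. These are the equations of the B\"acklund
transformation.

\begin{corollary}
  Assume~\eqref{eq:H}. Let $R$ take $X_0$ to~$X_1$ and $Y_0$ to~$Y_1$. If
  $\alpha$, $R\alpha$ and $R^2\alpha$ lie in~$M$, then
  \begin{equation*}
    \langle\alpha,[X_1,Y_1]\rangle
    -\langle R\alpha,[X_1,Y_0]+[X_0,Y_1]\rangle
    +\langle R^2\alpha,[X_0,Y_0]\rangle=0.
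  \end{equation*}
\end{corollary}

\begin{proof}
  Take $W=M+RM$. Formulas~\eqref{eq:lie} and~\eqref{eq:nij} give
  \begin{equation}\label{eq:torsion}
    d(R^2\alpha)-i_R\,d(R\alpha)+(\Lambda^2R)\,d\alpha=0.
  \end{equation}
  The pair $(X_0,X_1)$ defines the functional
  $\beta+R\gamma\mapsto\langle\beta,X_0\rangle+\langle\gamma,X_1\rangle$
  on~$W$, and $(Y_0,Y_1)$ defines another. Evaluate~\eqref{eq:torsion} on
  these two functionals, using
  \begin{equation*}
    d\beta(X,Y)=X\langle\beta,Y\rangle-Y\langle\beta,X\rangle
    -\langle\beta,[X,Y]\rangle.
  \end{equation*}
  The terms without commutators cancel in pairs.
\end{proof}

\begin{remark}\label{rem:sharp}
  Condition~\eqref{eq:H} cannot be relaxed to allow one linear factor. Add to
  any system a new unknown~$z$ with the equation $z_t=0$, where $t$ and $x$
  are two of the independent variables. This multiplies $\Delta$ by~$\xi_t$.
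  Put $r=dz$. The formulas $\bar p=p$, $\bar r=z_{xx}r$ define a recursion
  operator. For $\alpha=r$, the left-hand side of~\eqref{eq:torsion} equals
  $-2z_{xxx}\,r_x\wedge r$, so the Nijenhuis torsion does not vanish.
\end{remark}

\subsection*{Cotangent equations}

The cotangent equation $\T^*\E$ is $F=0$, $\ell^*v=0$, where $v$ is even, as
in~\eqref{eq:rdDym}. We mark the objects attached to it with a hat. Let
$e^1,\dots,e^m$ be the standard rows, and put
$F^l_{jI,kJ}=\partial^2F^l/\partial u^j_I\partial u^k_J$. The linearisation of
$\T^*\E$ is
\begin{equation*}
  \hat\ell=\begin{pmatrix}\ell&0\\H&\ell^*\end{pmatrix},\qquad
  H=\sum(D_Ie^j)^*\,v_lF^l_{jI,kJ}\,D_Je^k.
\end{equation*}
Give $q_l=dv_l$ the weight $c-\nu_l$ and the $j$th new equation the weight
$c-\mu_j$, with $c$ large. The symbol of~$\hat\ell$ is then block diagonal,
and $\hat\Delta=\pm\Delta^2$. So $S\subset\hat S$, and $\T^*\E$
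satisfies~\eqref{eq:H} whenever $\E$ does.

\begin{theorem}\label{th:cot}
  Let $\E$ satisfy~\eqref{eq:H}, and let $R$ be a recursion operator written
  as in~\eqref{eq:RR}. Then $\T^*\E$ has a recursion operator~$\hat R$ of the
  form
  \begin{equation*}
    \bar p=\sR p,\qquad\bar q=\sR'^*q-Cp,
  \end{equation*}
  where $C$ is a finite sum of terms $A^*v_lA'$ with $A,A'\in\D_S^m$. It is
  hereditary and compatible with all recursion operators of~$\T^*\E$. If $R$
  is invertible, so is~$\hat R$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{th:main}, the elements $d\bar p^j$ exist in $\Lambda^2W$.
  Applying $d$ to $\ell\bar p=0$, we get
  \begin{equation}\label{eq:dl}
    \sum\ell^l_j(d\bar p^j)+\sum F^l_{jI,kJ}\,p^k_J\wedge\bar p^j_I=0.
  \end{equation}
  Identify $\alpha\wedge\beta$ with $\alpha\otimes\beta-\beta\otimes\alpha$.
  Put $L=\D_S^m$, so that $M_S=L/L\ell$, and choose representatives
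  $\Theta^j\in L\otimes L$ of~$d\bar p^j$. Then~\eqref{eq:dl} says that the
  elements
  \begin{equation*}
    \Omega^l=\sum\ell^l_j(\Theta^j)+\sum F^l_{jI,kJ}
    \bigl(D_Je^k\otimes D_Ie^j\sR-D_Ie^j\sR\otimes D_Je^k\bigr)
  \end{equation*}
  lie in $L\ell\otimes L+L\otimes L\ell$.

  For $g\in\hat K$, define a map from $L\otimes L$ to $m\times m$ matrices
  over $\hat\D_{\hat S}$ by $\pi_g(A\otimes A')=A^*gA'$. The relation
  $D_i\circ g=gD_i+D_i(g)$ gives $\pi_g(D_i\Theta)=-\pi_{D_i(g)}(\Theta)$.
  Therefore $\pi_g(U\Theta)=\pi_{U^*(g)}(\Theta)$ for every $U\in\D$.

  We compute $\sum_l\pi_{v_l}(\Omega^l)$ in two ways. The terms
  with~$\Theta^j$ drop out because $\ell^*v=0$, and the other terms give
  $H\sR-\sR^*H$. On the other hand, the components of the $\Omega^l$ in
  $L\ell\otimes L$ give $\ell^*C$, and those in $L\otimes L\ell$ give
  $C'\ell$, with $C$ and $C'$ of the stated form. Thus
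  \begin{equation*}
    H\sR-\sR^*H=\ell^*C+C'\ell.
  \end{equation*}
  Together with~\eqref{eq:RR} and its adjoint, this yields
  \begin{equation*}
    \hat\ell\begin{pmatrix}\sR&0\\-C&\sR'^*\end{pmatrix}
    =\begin{pmatrix}\sR'&0\\C'&\sR^*\end{pmatrix}\hat\ell.
  \end{equation*}
  So $\hat R$ is a recursion operator, and Theorem~\ref{th:main} applies to
  it.

  Let $\mathsf T$ represent the inverse of~$R$, with
  $\ell\mathsf T=\mathsf T'\ell$. From $\sR\mathsf T=1+U\ell$ we get
  $\sR'\mathsf T'=1+\ell U$, that is, $\mathsf T'^*\sR'^*=1+U^*\ell^*$. The
  same argument applies to the product in the other order. Hence $\hat R$ is
  bijective on the submodule of $\hat M_{\hat S}$ generated by~$p$, which is
  presented by~$\ell$, and on the quotient, which is presented by~$\ell^*$. So
  $\hat R$ is bijective.
\end{proof}

\subsection*{Examples}

In the following table each~$\Delta$ is a quadratic form of rank $3$ or~$4$,
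so~\eqref{eq:H} holds.
\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{ll}
    Equation&$\Delta$\\\hline
    rdDym&$\xi_y(\xi_t-u_x\xi_x)+u_y\xi_x^2$\\
    Pavlov--Mikhalev&$\xi_y^2-\xi_x(\xi_t+u_y\xi_x-u_x\xi_y)$\\
    universal hierarchy&$\xi_y^2-\xi_t(u_y\xi_x-u_x\xi_y)$\\
    Veronese web, $c\neq0,1$
      &$u_t\xi_x\xi_y-cu_x\xi_y\xi_t-(1-c)u_y\xi_x\xi_t$\\
    4D Mart\'{\i}nez Alonso--Shabat&$\xi_y(\xi_t-u_z\xi_x)+u_y\xi_x\xi_z$\\
    5D Mart\'{\i}nez Alonso--Shabat
      &$\xi_y(\xi_z+u_x\xi_s)-\xi_x(\xi_t+u_y\xi_s)$
  \end{tabular}
\end{center}
The first five lines account for all the cotangent equations of~\cite{BKMV}.
Condition~\eqref{eq:H} also holds for the second heavenly equation, and for
the $N$-component Manakov--Santini system of~\cite{MS}, where $\Delta$ is the
$N$th power of a form of rank~$4$. Recursion operators for equations of this
kind are constructed in~\cite{MS,Ser}. By Theorems~\ref{th:main}
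and~\ref{th:cot}, they are hereditary and have hereditary extensions to the
cotangent equations.

The lifts are easy to write down. By~\eqref{eq:lie} and~\eqref{eq:nij},
\begin{equation}\label{eq:explicit}
  \sigma_R(u)=\bar p,\qquad\sigma_R(p)=-d\bar p,\qquad\sigma_R(\bar p)=0.
\end{equation}
For instance, one of the operators of~\cite{KV} for~\eqref{eq:rdDym} is
$\bar p=u_yw_1$, $\bar q=v_yw_1+w_2/u_y^2$. Here $w_{1,x}=-d(1/u_y)$ and
$w_{2,x}=d(u_yv_y)$. Thus $D_x(dw_i)=0$, and $dw_i=0$ by
Proposition~\ref{prop:key}(a). Now~\eqref{eq:explicit} gives
\begin{align*}
  \sigma_R(p)&=w_1\wedge p_y,&
  \sigma_R(q)&=w_1\wedge q_y+2u_y^{-3}p_y\wedge w_2,\\
  \sigma_R(w_1)&=w_1\wedge w_{1,y},&
  \sigma_R(w_2)&=2w_{1,y}\wedge w_2-w_{2,y}\wedge w_1,
\end{align*}
in agreement with the lift found in~\cite{KV}.

\begin{remark}
  In~\cite{KM}, the operators of one family for the cotangent equation of the
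  5D Mart\'{\i}nez Alonso--Shabat equation are reported to be hereditary but
  not compatible. That system satisfies~\eqref{eq:H}. So any two of its
  recursion operators are compatible in the sense of Section~\ref{sec:prelim},
  where both are lifted to one admissible covering. We have not determined the
  source of this difference.
\end{remark}

\subsection*{The Dunajski equation}

As in~\cite{BKMV}, we use this name for the system of~\cite{Dun},
\begin{equation}\label{eq:Dun}
  u_{xt}+u_{yz}+u_{xx}u_{yy}-u_{xy}^2=v,\qquad\Box v=0,
\end{equation}
where $\Box=D_xD_t+D_yD_z+u_{yy}D_x^2-2u_{xy}D_xD_y+u_{xx}D_y^2$. It is a
Lagrangian deformation of the cotangent equation of the second heavenly
equation. The undeformed system has nonconstant recursion operators by
Theorem~\ref{th:cot}. None of them survives the deformation.

\begin{theorem}\label{th:Dun}
  Every recursion operator of~\eqref{eq:Dun} is a constant multiple of the
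  identity.
\end{theorem}

The linearisation of~\eqref{eq:Dun} is
\begin{equation*}
  \ell=\Box+\begin{pmatrix}0&-1\\H&0\end{pmatrix},\qquad
  H=v_{yy}D_x^2-2v_{xy}D_xD_y+v_{xx}D_y^2.
\end{equation*}
Put $E=\xi_yD_x-\xi_xD_y$, where total derivatives treat $\xi_x$, $\xi_y$ as
constants. The symbols of $\Box$ and~$H$ are
\begin{equation*}
  Q=\xi_x\xi_t+\xi_y\xi_z+E^2u,\qquad h=E^2v.
\end{equation*}
With $\mu=(0,1)$ and $\nu=(2,3)$ we have $\Delta=Q^2$.

Let $\mathbb K$ be the field of fractions of $K[\xi]/(Q)$. It equals
$K(\xi_x,\xi_y,\lambda)$, where
\begin{equation*}
  \xi_t=Eu_y+\lambda\xi_y,\qquad\xi_z=-Eu_x-\lambda\xi_x.
\end{equation*}
The derivation $X=\sum(Q_{\xi_i}D_i-D_i(Q)\partial_{\xi_i})$ kills~$Q$, so it
acts on~$\mathbb K$. We claim that
\begin{equation}\label{eq:X}
  \begin{gathered}
    X=V-(E^2u_x)\partial_{\xi_x}-(E^2u_y)\partial_{\xi_y}
    -(Ev)\partial_\lambda,\\
    V=\xi_xD_t+\xi_yD_z-(Eu_y)D_x+(Eu_x)D_y+\lambda E,
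  \end{gathered}
\end{equation}
where $V$ treats $\xi_x$, $\xi_y$, $\lambda$ as constants. Only the value of
$X\lambda$ needs a computation. Applying $X$ to $\lambda\xi_y=\xi_t-Eu_y$, we
find
\begin{align*}
  \xi_yX\lambda
  &=\lambda E^2u_y-E^2u_t+u_{xy}E^2u_y-u_{yy}E^2u_x-V(Eu_y)\\
  &=-E\bigl(Eu_t+\xi_xu_{yt}+\xi_yu_{yz}-u_{xy}Eu_y+u_{yy}Eu_x\bigr)
  =-\xi_yEv.
\end{align*}

\begin{lemma}\label{lem:Dun}
  \textup{(a)} If $\varphi\in\mathbb K$ and $X\varphi=0$, then
  $\varphi\in\mathbb R$.

  \textup{(b)} The equation $X\varphi+\varphi^2+h=0$ has no solution in
  $\mathbb K\otimes_{\mathbb R}\mathbb C$.
\end{lemma}

\begin{proof}
  Eliminate $v$ and regard~\eqref{eq:Dun} as one equation of order four. Its
  symbol is $Q(\eta)^2$, where $\eta$ is a new covector. Suppose that
  $d\varphi=\sum_{|I|\leq k}\varphi_Ip_I$, where $d$ treats $\xi_x$, $\xi_y$,
  $\lambda$ as constants. We then say that $\varphi$ has order at most~$k$,
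  and we put $\varphi_k=\sum_{|I|=k}\varphi_I\eta^I$. This form is defined
  modulo $Q(\eta)^2$. It vanishes modulo $Q(\eta)^2$ exactly when the order is
  less than~$k$. For $k\geq2$ we have $(V\varphi)_{k+1}=V(\eta)\varphi_k$, and
  the linear form $V(\eta)$ is not a zero divisor modulo $Q(\eta)^2$.

  Put
  \begin{equation*}
    l_1=\eta_t+u_{yy}\eta_x-(u_{xy}+\lambda)\eta_y,\qquad
    l_2=\eta_z+u_{xx}\eta_y-(u_{xy}-\lambda)\eta_x.
  \end{equation*}
  Then $V(\eta)=\xi_xl_1+\xi_yl_2$ and $Q(\eta)=\eta_xl_1+\eta_yl_2$. The
  hyperplane $V(\eta)=0$ has coordinates $\eta_x$, $\eta_y$, $\theta$, where
  $l_1=\xi_y\theta$ and $l_2=-\xi_x\theta$. On it $Q(\eta)=\theta E(\eta)$,
  with $E(\eta)=\xi_y\eta_x-\xi_x\eta_y$.

  (a) The coefficients of~\eqref{eq:X} have order at most three. If $\varphi$
  had order $k\geq3$, we would get $V(\eta)\varphi_k=0$, which is impossible.
  So the order is at most two, and the terms of order three give
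  \begin{equation*}
    V(\eta)\varphi_2
    =E(\eta)^2(\varphi_{\xi_x}\eta_x+\varphi_{\xi_y}\eta_y)
    +\varphi_\lambda E(\eta)Q(\eta).
  \end{equation*}
  This is an identity of cubic forms. On the hyperplane it becomes
  $\varphi_{\xi_x}\eta_x+\varphi_{\xi_y}\eta_y+\varphi_\lambda\theta=0$. Hence
  $\varphi\in K$.

  Now $V\varphi=0$ identically in $\xi_x$, $\xi_y$, $\lambda$, so all total
  derivatives of~$\varphi$ vanish. Then $D_x(d\varphi)=0$, and $d\varphi=0$ by
  Lemma~\ref{lem:ore}(a). Thus $\varphi$ is a constant.

  (b) The function $h$ has order four, with $h_4=E(\eta)^2Q(\eta)$. As
  in~(a), a solution cannot have order $k\geq4$. The terms of order four then
  give
  \begin{equation*}
    V(\eta)\varphi_3+E(\eta)^2Q(\eta)=c\,Q(\eta)^2
  \end{equation*}
  with $c$ independent of~$\eta$. On the hyperplane this becomes
  $E(\eta)=c\,\theta$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Dun}]
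  Orders and symbols extend from $\D$ to~$\D_S$ by the rule
  $\smb(s^{-1}A)=\smb A/\smb s$. The denominators are coprime to~$Q$, so the
  symbols have images in~$\mathbb K$. We say that a $2\times2$ matrix has
  order at most~$k$ if its entry $(i,j)$ has order at most $k+i-j$. Then
  $\ell$ has order two and scalar symbol~$Q$, while $\ell-\Box$ has order one.

  Write the matrix of a recursion operator~$R$ as $\sR=s^{-1}\sR_0$, with
  $\sR_0$ differential. If the symbol of~$\sR_0$ is divisible by~$Q$, we lower
  the order by subtracting a left multiple of~$\ell$. The orders of nonzero
  differential matrices are bounded below. So for $R\neq0$ this reduction ends
  with a matrix~$\sR$ of some order~$k$ whose symbol~$r$ is nonzero
  over~$\mathbb K$.

  By~\eqref{eq:RR}, $[\ell,\sR]=(\sR'-\sR)\ell$. The left-hand side has order
  at most $k+1$, and the symbol of the right-hand side is a multiple of~$Q$.
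  Hence, over~$\mathbb K$,
  \begin{equation*}
    Xr+[\omega,r]=0,\qquad\omega=\begin{pmatrix}0&-1\\h&0\end{pmatrix}.
  \end{equation*}
  The traces of $r$ and~$r^2$ are killed by~$X$. By Lemma~\ref{lem:Dun}(a),
  $r$ has a constant eigenvalue $c\in\mathbb C$.

  Suppose that $r\neq c$. Then $\ker(r-c)$ is a line preserved by $X+\omega$.
  This line does not contain $(0,1)^\top$, whose image is $(-1,0)^\top$. So it
  is spanned by a vector $(1,\varphi)^\top$, and its invariance means that
  $X\varphi+\varphi^2+h=0$. This contradicts Lemma~\ref{lem:Dun}(b).

  Therefore $r=c$ is a nonzero real constant, and $k=0$ by homogeneity. If the
  operator $R-c$ were nonzero, its reduction would end with a matrix of
  negative order. We have just shown this to be impossible, so $R=c$.
\end{proof}

\section{Conclusions}

Under condition~\eqref{eq:H}, the last stage of the algorithm
of~\cite{KV,Kra} always succeeds: a linear shadow in an admissible covering
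has a lift, and all super-commutators vanish. Moreover, an operator for~$\E$
always yields one for~$\T^*\E$. Theorem~\ref{th:Dun} shows that the second
statement does not carry over to all Lagrangian deformations.

The operators considered here are nonlocal, but their coefficients are
functions on~$\E$, as in~\cite{KV}. Operators whose coefficients depend on
nonlocal variables of~$\E$ itself are not covered, and neither are gauge
systems, for which $\Delta=0$. The description of the algebra of nonlocal
symmetries of~\eqref{eq:rdDym}, also proposed in~\cite{KV}, is not addressed
here.

\begin{thebibliography}{99}

\bibitem{BKMV} H.~Baran, I.S.~Krasil'shchik, O.I.~Morozov, P.~Voj\v{c}\'{a}k,
  \emph{Higher symmetries of cotangent coverings for Lax-integrable
  multi-dimensional partial differential equations and Lagrangian
  deformations}, J.\ Phys.: Conf.\ Ser. \textbf{482} (2014) 012002,
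  \url{arXiv:1309.7435}.

\bibitem{Bj} J.-E.~Bj\"ork, \emph{Analytic $D$-Modules and Applications},
  Kluwer, 1993.

\bibitem{Dor} I.~Dorfman, \emph{Dirac Structures and Integrability of
  Nonlinear Evolution Equations}, Wiley, 1993.

\bibitem{Dun} M.~Dunajski, \emph{Anti-self-dual four-manifolds with a parallel
  real spinor}, Proc.\ Roy.\ Soc.\ Lond.~A \textbf{458} (2002) 1205--1222.

\bibitem{Ges} D.~Gessler, \emph{On the Vinogradov $\mathscr C$-spectral
  sequence for determined systems of differential equations}, Differential
  Geom.\ Appl. \textbf{7} (1997) 303--324.

\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-Modules, Perverse
  Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{KKV} P.~Kersten, I.S.~Krasil'shchik, A.M.~Verbovetsky, \emph{On the
  integrability conditions for some structures related to evolution
  differential equations}, Acta Appl.\ Math. \textbf{83} (2004) 167--173.

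\bibitem{Kra} I.S.~Krasil'shchik, \emph{On recursion operators for symmetries
  of the Pavlov--Mikhalev equation}, \url{arXiv:2203.13045}.

\bibitem{KM} I.S.~Krasil'shchik, O.I.~Morozov, \emph{Lagrangian extensions of
  multi-dimensional integrable equations.~I. The five-dimensional
  Mart\'{\i}nez Alonso--Shabat equation}, \url{arXiv:2207.07936}.

\bibitem{KV} I.S.~Krasil'shchik, A.M.~Verbovetsky, \emph{Recursion operators
  in the cotangent covering of the rdDym equation}, \url{arXiv:2106.06763}.

\bibitem{Mar} M.~Marvan, \emph{Another look on recursion operators}, in:
  Differential Geometry and Applications (Brno, 1995), Masaryk University,
  1996, 393--402.

\bibitem{MS} M.~Marvan, A.~Sergyeyev, \emph{Recursion operators for
  dispersionless integrable systems in any dimension}, Inverse Problems
  \textbf{28} (2012) 025011, \url{arXiv:1107.0784}.

\bibitem{Ser} A.~Sergyeyev, \emph{A simple construction of recursion operators
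  for multidimensional dispersionless integrable systems}, J.\ Math.\ Anal.\
  Appl. \textbf{454} (2017) 468--480, \url{arXiv:1501.01955}.

\bibitem{SMY} M.B.~Sheftel, A.A.~Malykh, D.~Yaz{\i}c{\i}, \emph{Recursion
  operators and bi-Hamiltonian structure of the general heavenly equation},
  \url{arXiv:1510.03666}.

\bibitem{Str} I.A.B.~Strachan, \emph{The symmetry structure of the
  anti-self-dual Einstein hierarchy}, J.\ Math.\ Phys. \textbf{36} (1995)
  3566--3573, \url{arXiv:hep-th/9410047}.

\bibitem{YP} K.~Yano, E.M.~Patterson, \emph{Vertical and complete lifts from a
  manifold to its cotangent bundle}, J.\ Math.\ Soc.\ Japan \textbf{19} (1967)
  91--113.

\end{thebibliography}
\end{document}
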